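\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\FIX}{\mathsf{FIX}}
\newcommand{\BUN}{\mathsf{BUN}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}{Example}

\title{Pandora's Problem with Subadditive Cost:\\ Fixed Orders and Fixed Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Pandora's problem a searcher pays to inspect boxes with independent random values and keeps the best value she finds. Berger, Ezra, Feldman and Fusco [2023] proved that a fixed inspection order is optimal when the cost is a submodular function of the inspected set, and that this can fail for XOS and subadditive costs.

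We show that their theorem extends to every subadditive cost function, with a constant factor in the cost and no loss in the reward. The boxes can always be partitioned in advance into bundles so that Weitzman's rule on the bundles does as well as any adaptive strategy whose costs are multiplied by $50$. Against a strategy that never pays more than $K$, an expected cost of $2K$ suffices, and the factor $2$ is optimal already for XOS costs. Against the expected cost of an arbitrary strategy, the factor $2$ is not enough. We also determine the exact reach of their theorem: a fixed order is optimal for all value distributions if and only if the cost function is intersecting submodular.
\end{abstract}

\section{Introduction}

In Pandora's problem, due to \citet{Weitzman79}, a searcher faces $n$ closed boxes with independent random values. She opens boxes one at a time and pays for doing so. Whenever she likes, she may stop and keep the largest value she has seen. If each box has its own price and the prices add up, Weitzman's solution is to sort the boxes once, by an index called the reservation value, and to use the observed values only to decide when to stop.

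Inspection costs often do not add up. A laboratory can run several tests on one sample, and a single trip can serve several site visits. \citet{BEFF23} therefore let the cost be a function $c$ of the set of opened boxes. Their main theorem says that a fixed order remains optimal if $c$ is submodular. They also showed that this fails at the next step of the hierarchy additive $\subset$ submodular $\subset$ XOS $\subset$ subadditive of \citet{LLN06}.

This leaves two questions. For which cost functions, exactly, is a fixed order optimal? And how much does a fixed order lose on the rest of the hierarchy? For the second question the ratio of utilities is not informative, as the following variant of Example~1 of \citet{BEFF23} shows.

\begin{example}
Box $1$ contains $10$ or $0$, and box $2$ contains $12$ or $0$, with equal probabilities. Box $3$ always contains $10$. The cost is the XOS function
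\[
c(S)=10\cdot\max\{|S\cap\{1\}|,\ |S\cap\{2,3\}|\}.
\]
An adaptive searcher opens box $1$, followed by box $2$ if she saw $10$ and by box $3$ otherwise. She gets $10.5$ in expectation and pays $10$. A fixed-order searcher gains nothing from the later of boxes $2$ and $3$, since its marginal cost is $10$. Without it her expected reward is at most $10$. So no fixed order has positive utility.
\end{example}

The ratio is infinite here only because the margin between reward and cost is thin. We therefore measure adaptivity on the scale of the costs: by what factor must the costs of an adaptive searcher be raised before a fixed order does as well as she does? For submodular costs the answer is $1$. For arbitrary monotone costs no factor suffices, since in the original example of \citet{BEFF23} an adaptive strategy beats every fixed order while paying nothing.

\subsection{Our Results}

Our main result is that the factor is an absolute constant for all subadditive costs. The strategy that achieves it is simple. Partition the boxes into \emph{bundles}, regard a bundle $P$ as one box with value $\max_{i\in P}V_i$ and price $c(P)$, and run Weitzman's rule on the bundles.

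\medskip
\noindent{\bf Theorem 1 (see Theorem~\ref{thm:main}):} Every instance with a subadditive cost function has a partition into bundles on which Weitzman's rule obtains utility at least
\[
\E[\text{reward of }\pi]-50\cdot\E[\text{cost of }\pi]
\]
for every adaptive strategy $\pi$.
\medskip

If the adaptive strategy has a worst-case budget, we find the best constant.

\medskip
\noindent{\bf Theorem 2 (see Theorems~\ref{thm:budget} and~\ref{thm:xos}):} If the cost is subadditive and $\pi$ never pays more than $K$, then Weitzman's rule on some partition obtains utility at least $\E[\text{reward of }\pi]-2K$. The factor $2$ cannot be lowered, even for XOS costs and arbitrary fixed-order strategies.
\medskip

It is tempting to conjecture that Theorem~1 also holds with the factor $2$. We disprove this in Theorem~\ref{thm:above2}. We do not determine the best constant in Theorem~1, which lies between $2.01$ and $50$.

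Finally, we answer the first question. A function is \emph{intersecting submodular} if it satisfies the submodular inequality for every two sets that intersect. Equivalently, it becomes submodular when a large enough fee is added to every nonempty set. An example that is not subadditive is $c(S)=\max\{|S|-1,0\}$, where the first inspection is free.

\medskip
\noindent{\bf Theorem 3 (see Theorem~\ref{thm:char}):} A monotone cost function admits an optimal fixed-order strategy for all value distributions if and only if it is intersecting submodular.
\medskip

The ``if'' direction is a short deduction from the theorem of \citet{BEFF23}. The converse shows that, apart from the fee, their hypothesis is necessary for each individual cost function.

\subsection{Our Techniques}

The usual way to remove adaptivity is to run $\pi$ on an independent ``ghost'' copy of the values and to open the resulting set \citep{GNS17,BSZ19}. This preserves the expected cost and keeps at least half of the reward. Repeating the sample reduces the loss but need not remove it. We must recover the whole reward, so we prove stochastic dominance: for each level $\theta$, our reward is below $\theta$ with no greater probability than that of $\pi$.

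\medskip
\noindent\textbf{Strategies of bounded cost.}
We condition every ghost value to be below $\theta$. On average, the set that $\pi$ opens on such a ghost misses level $\theta$ with exactly the probability that $\pi$ does. We couple the ghosts of all levels and lower $\theta$ step by step, stopping once the best real value reaches it. The ghost's set may change many times along the way, but the expected number of changes before we stop is at most one. This gives the factor $2$.

\medskip
\noindent\textbf{From bounded to expected cost.}
Conditioning can make an expensive run of $\pi$ much more likely than it really is. We therefore work in phases. Phase $k$ is reached with probability $2^{-k}$ and uses only runs that fit a budget, which $\pi$ exceeds with probability at most $2^{-k}/10$. Discarding the other runs loses some reward. A potential argument shows that unconditioned ghost samples of those runs, opened in later phases, win all of it back.

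\medskip
\noindent\textbf{Lower bounds.}
With rare and widely separated values, Pandora's problem becomes a game in which gains are additive and are collected up to a random horizon. An adaptive strategy may choose any set for each horizon, while a fixed order must choose nested sets. All our lower bounds, and the converse in Theorem~3, are proved in this game.

\subsection{Related Work}

The closest work is that of \citet{BEFF23}. The survey of \citet{BC23} covers other variants of Pandora's problem. Using ghost samples, \citet{BFLL23} showed that under prefix-closed constraints some fixed set has utility at least half the reward of $\pi$ minus its cost. The same argument applies to any cost function. That guarantee is incomparable with Theorem~1, as it loses in the reward where we lose in the cost.

\citet{DKLP26} study boxes that are opened in batches with a setup cost. They use Weitzman's rule on a fixed menu of batches, prove that it obtains half of the adaptive utility, and give algorithms for a benchmark with rescaled costs. \citet{HNT25} study series testing with subadditive batch costs. In both models every strategy pays for each batch separately. Our benchmark adapts after every box and pays once for the whole set. \citet{OW15} and \citet{Choi26} ask which objectives admit optimal index rules, while Theorem~3 asks which costs admit optimal fixed orders.

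Several of our ingredients have precedents. Treating an extreme value one threshold at a time is common in stochastic probing \citep{WGW22,AN25}, as are geometric phases \citep[e.g.,][]{GGN21}. Our coupling across levels is another description of the decomposition of a box into Bernoulli boxes in \citet{BEFF23}. Claim~\ref{cl:half} is a special case of the factor-$2$ bound of \citet{BSZ19}.

\section{Preliminaries}

An instance consists of independent non-negative values $V_i\sim D_i$, $i\in[n]$, with finite means, and a monotone cost function $c:2^{[n]}\to\mathbb R_{\ge0}$ with $c(\emptyset)=0$. Write $V(S)=\max_{i\in S}V_i$, with $V(\emptyset)=0$. A strategy $\pi$ opens boxes adaptively and halts with a random set $S(\pi)$. We use the following notation:
\begin{itemize}
\item $V(\pi)=V(S(\pi))$ is the reward, $R(\pi)=\E[V(\pi)]$, and $C(\pi)=\E[c(S(\pi))]$. The utility of $\pi$ is $R(\pi)-C(\pi)$.
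\item $\OPT_\alpha=\sup_\pi\,(R(\pi)-\alpha C(\pi))$, where $\pi$ ranges over all strategies.
\item $\FIX$ is the best utility of a \emph{fixed-order} strategy, which follows one permutation of the boxes and decides adaptively only when to halt.
\end{itemize}
The next result is needed only in Section~\ref{sec:lower}.

\begin{theorem}[Observation 1 and Theorem 4.1 of \citealp{BEFF23}]\label{thm:beff}
\leavevmode
\begin{enumerate}
\item[(a)] $\FIX$ is attained by a threshold strategy: for some permutation and some $t_1,\dots,t_n\in[0,\infty]$, it halts before the $i$-th box exactly when the best value so far is at least $t_i$.
\item[(b)] If $c$ is submodular, then $\FIX=\OPT_1$.
\end{enumerate}
\end{theorem}

\paragraph{Combinatorial functions.}
The function $c$ is \emph{submodular} if $c(S)+c(T)\ge c(S\cup T)+c(S\cap T)$ for all $S,T$, and \emph{intersecting submodular} if this holds whenever $S\cap T\ne\emptyset$. It is \emph{XOS} if it is a maximum of non-negative additive functions, and \emph{subadditive} if $c(S\cup T)\le c(S)+c(T)$ for all $S,T$.

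\paragraph{Bundles and schedules.}
A partition of $[n]$ defines an instance with additive costs, in which each part $P$ is a box with value $V(P)$ and price $c(P)$. Weitzman's rule is optimal for this instance and opens the parts in a fixed order \citep{Weitzman79}. Let $\BUN$ be its utility there, maximized over all partitions. If $c$ is subadditive, the true cost of the opened parts is at most the sum of their prices. So the rule has utility at least $\BUN$ in the original instance, and $\FIX\ge\BUN$.

A \emph{schedule} consists of a random sequence of sets $Q_1,Q_2,\dots$, drawn independently of the values, and a stopping rule. It opens the sets in turn, skipping boxes that are already open, and may halt only between sets. It is \emph{charged} $c(Q_\ell)$ for every set $Q_\ell$ that it reaches.

\begin{observation}\label{obs:schedule}
The expected reward of a schedule minus its expected charge is at most $\BUN$.
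\end{observation}
\begin{proof}
Condition on the sequence. The nonempty sets $P_\ell=Q_\ell\setminus\bigcup_{j<\ell}Q_j$ extend to a partition of $[n]$, and $c(P_\ell)\le c(Q_\ell)$. The schedule is a strategy for the additive instance of this partition. Seeing the individual values in an opened part does not help it, as they can be simulated given their maximum.
\end{proof}

\paragraph{Finite instances.}
An instance is \emph{finite} if every $D_i$ has a finite support that contains $0$.

\begin{observation}\label{obs:finite}
It suffices to prove Theorems~\ref{thm:budget} and~\ref{thm:main} for finite instances and deterministic strategies.
\end{observation}
\begin{proof}
Given $\varepsilon>0$, round $V_i$ down to a finite grid and replace the result by $0$ with a small independent probability. We obtain a finite instance $\bar V$ with $\bar V_i\le V_i$ and $\sum_i\E[V_i-\bar V_i]\le\varepsilon$. A strategy for $V$ can be run on $\bar V$ by drawing $V_i$ from its conditional law given $\bar V_i$. This preserves the law of the opened set and loses at most $\varepsilon$ in expected reward. The reverse simulation, applied to bundles, shows that $\BUN$ is no smaller for $V$ than for $\bar V$. A randomized strategy is a mixture of deterministic ones, so it remains to let $\varepsilon\to0$.
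\end{proof}

In a finite instance, a \emph{level} is a positive point of the support of some $D_i$. For a level $\theta$ let
\[
q_\theta(S)=\P(V(S)<\theta)=\prod_{i\in S}\P(V_i<\theta)>0 .
\]
A schedule \emph{dominates} $\pi$ if, for every level $\theta$, its reward is below $\theta$ with probability at most $\P(V(\pi)<\theta)$. Its expected reward is then at least $R(\pi)$.

A \emph{leaf} $u$ of a deterministic strategy is a complete history of positive probability. We denote its probability by $\mu(u)$, its set of opened boxes by $S_u$, and its reward by $y_u$. Given that $u$ is reached, the values outside $S_u$ still have their original product distribution.

\section{Strategies of Bounded Cost}\label{sec:budget}

We begin with the case in which we obtain the optimal constant. This theorem and Theorem~\ref{thm:main} hold for every monotone $c$. Subadditivity is used only to pass from $\BUN$ to $\FIX$.

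\begin{theorem}\label{thm:budget}
If $c(S(\pi))\le K$ with probability $1$, then $\BUN\ge R(\pi)-2K$.
\end{theorem}

A \emph{ghost} consists of an infinite sequence of samples from $D_i$ for each box $i$, all independent of each other and of the real values. For a level $\theta$, let $W_i^\theta$ be the first sample of box $i$ that is below $\theta$. Given a deterministic strategy, let $u^\theta$ be the leaf that it reaches on the values $W_1^\theta,\dots,W_n^\theta$.

\begin{lemma}\label{lem:ghost}
For every deterministic strategy in a finite instance:
\begin{enumerate}
\item[(a)] $u^\theta$ has the distribution $\nu_\theta(u)=\ind{y_u<\theta}\cdot\mu(u)/q_\theta(S_u)$.
\item[(b)] If $u^\theta=u$ and $y_u<\theta'\le\theta$, then $u^{\theta'}=u$.
\end{enumerate}
\end{lemma}
\begin{proof}
A leaf $u$ is reached exactly when the boxes of $S_u$ take the values that $u$ prescribes. The $W_i^\theta$ are independent, and $W_i^\theta$ has the law of $V_i$ conditioned on $V_i<\theta$. This gives (a). In (b), every $i\in S_u$ has $W_i^\theta<\theta'$, and hence $W_i^{\theta'}=W_i^\theta$.
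\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
By Observation~\ref{obs:finite}, assume that the instance is finite and $\pi$ is deterministic. Let $\theta_1>\dots>\theta_m$ be the levels. Draw one ghost and put $u_\ell=u^{\theta_\ell}$. Let $Q_\ell=S_{u_\ell}$ if $\ell=1$ or $u_\ell\ne u_{\ell-1}$, and $Q_\ell=\emptyset$ otherwise. The schedule halts after $Q_\ell$ if its best value is at least $\theta_\ell$, or if $\ell=m$.

If the final reward is below $\theta_\ell$, then the schedule reached $Q_\ell$, so it opened all of $S_{u_\ell}$ and found $V(S_{u_\ell})<\theta_\ell$. By Lemma~\ref{lem:ghost}(a), this has probability at most
\[
\sum_u\nu_{\theta_\ell}(u)\,q_{\theta_\ell}(S_u)=\P(V(\pi)<\theta_\ell).
\]
So the schedule dominates $\pi$.

By Lemma~\ref{lem:ghost}(b), $u_{\ell+1}\ne u_\ell$ implies $y_{u_\ell}=\theta_{\ell+1}$. Given the ghost, $Q_{\ell+1}$ is reached with probability at most $q_{\theta_\ell}(S_{u_\ell})$. The expected number of nonempty sets reached is therefore at most
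\[
1+\sum_{\ell<m}\ \sum_{u:\,y_u=\theta_{\ell+1}}\nu_{\theta_\ell}(u)\,q_{\theta_\ell}(S_u)
=1+\sum_{\ell<m}\P(V(\pi)=\theta_{\ell+1})\le2 .
\]
Each of them costs at most $K$, and Observation~\ref{obs:schedule} completes the proof.
\end{proof}

\section{Fixed Bundles against Arbitrary Strategies}\label{sec:main}

We now prove our main result.

\begin{theorem}\label{thm:main}
Every instance satisfies $\BUN\ge\OPT_{50}$. In particular, if $c$ is subadditive, then $\FIX\ge\OPT_{50}$.
\end{theorem}

The work is in the following lemma.

\begin{lemma}\label{lem:main}
For every deterministic strategy $\pi$ in a finite instance, there is a schedule that dominates $\pi$ and has expected charge at most $50\,C(\pi)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:main} and Observation~\ref{obs:schedule} give $\BUN\ge R(\pi)-50\,C(\pi)$ for finite instances and deterministic $\pi$. Observation~\ref{obs:finite} removes these restrictions.
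\end{proof}

Section~\ref{sec:setup} constructs the schedule, and Section~\ref{sec:proof} analyzes it.

\subsection{Setup for Lemma~\ref{lem:main}}\label{sec:setup}

For $k=0,1,2,\dots$ define
\[
s_k=2^{-k},\qquad \tau_k=\frac{s_k}{10},\qquad
K_k=\min\{K\ge0:\ \P(c(S(\pi))>K)\le\tau_k\}.
\]
Let $L_k$ be the event $c(S(\pi))>K_k$. The budgets $K_k$ are nondecreasing, $\P(L_k)\le\tau_k$, and $\P(L_k)=0$ for all large $k$.

Let $\pi_k$ follow $\pi$, but halt if the next box would raise the cost of the opened set above $K_k$. A leaf of $\pi_k$ at which this happens is \emph{cut}. Since $c$ is monotone, $L_k$ is exactly the event that $\pi_k$ ends in a cut leaf. The uncut leaves of $\pi_k$ are leaves of $\pi$.

The schedule runs in phases $k=0,1,2,\dots$. Phase $k$ opens sets of three kinds, each of cost at most $K_k$. All the samples below are drawn independently.

\paragraph{A set for the easy levels.}
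Call a level $\theta$ \emph{$k$-easy} if some set $S$ has $c(S)\le K_k$ and $q_\theta(S)\le s_{k+1}$. Let $H_k$ be such a set for the largest $k$-easy level, or $\emptyset$ if there is none. Since $q_\theta(S)$ is nondecreasing in $\theta$, we have $q_\theta(H_k)\le s_{k+1}$ for every $k$-easy level.

\paragraph{Ghost runs within the budget.}
Let $\Theta_k$ be the set of levels $\theta$ that are not $k$-easy and satisfy $\P(V(\pi)<\theta)<s_k$. For $\theta\in\Theta_k$, every leaf $u$ of $\pi_k$ satisfies
\begin{equation}\label{eq:ratio}
q_\theta(S_u)>s_{k+1},\qquad\text{and hence}\qquad \nu_\theta(u)\le\mu(u)/s_{k+1}.
\end{equation}
In particular, the cut leaves have total $\nu_\theta$-probability at most $\tau_k/s_{k+1}=1/5$. Draw an infinite sequence of independent ghosts. For each $\theta\in\Theta_k$, run $\pi_k$ at level $\theta$ on these ghosts in turn, and \emph{select} the first uncut leaf obtained. The same ghosts serve all levels of $\Theta_k$. Let $\cA_k$ be the set of selected leaves.

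\paragraph{A run that exceeds the previous budget.}
Put $G_0=\emptyset$. With probability $\P(L_k)/\tau_k$, let $G_{k+1}$ be a sample from the law of $S(\pi_{k+1})$ conditioned on $L_k$. Otherwise let $G_{k+1}=\emptyset$. Thus every set function $\psi$ with $\psi(\emptyset)=0$ satisfies
\begin{equation}\label{eq:G}
\E\big[\psi(S(\pi_{k+1}))\,\mathbb I_{L_k}\big]=\tau_k\,\E[\psi(G_{k+1})].
\end{equation}

\paragraph{The stopping rule.}
Phase $k$ opens $H_k$, $G_k$, and $S_u$ for every $u\in\cA_k$. Let $B_k$ be the union of the sets of phases $0,\dots,k$. After phase $k$, the schedule continues on the worse half of the outcomes. Precisely, consider the law of $V(B_k)$ given $B_0,\dots,B_k$ and given that phase $k$ was entered. The schedule continues below a median of this law and halts above it. At the median it tosses a coin whose bias makes the total probability of continuing $1/2$. So, whatever sets were sampled, phase $k$ is entered with probability exactly $s_k$.

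\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

\begin{claim}\label{cl:cost}
The expected charge of the schedule is at most $50\,C(\pi)$.
\end{claim}
\begin{proof}
Consider one ghost of phase $k$ and a leaf $u$ of $\pi_k$. By Lemma~\ref{lem:ghost}(b), if the ghost reaches $u$ at some level of $\Theta_k$, then it does so at the smallest level of $\Theta_k$ above $y_u$. By \eqref{eq:ratio}, this has probability at most $\mu(u)/s_{k+1}$. Call the ghost \emph{bad} if it reaches a cut leaf at some level of $\Theta_k$. Summing over the cut leaves, a ghost is bad with probability at most $1/5$. A ghost supplies a selected leaf only if all earlier ghosts are bad, so
\begin{equation}\label{eq:select}
s_k\,\P(u\in\cA_k)\le s_k\sum_{j\ge0}5^{-j}\,\frac{\mu(u)}{s_{k+1}}=\frac52\,\mu(u).
\end{equation}
Every leaf that can be selected is a leaf of $\pi$ with $y_u<\max\Theta_k$. By the definition of $\Theta_k$, these leaves have total probability less than $s_k$.

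Fix $t\ge0$ and put $w=\P(c(S(\pi))>t)$. We bound the expected number of sets reached by the schedule that cost more than $t$. Phase $k$ can contain such a set only if $K_k>t$, which requires $s_k<10w$. For such $k$, the contribution of $H_k$ is at most $s_k$. By \eqref{eq:G}, that of $G_k$, for $k\ge1$, is at most $s_k\min\{1,w/\tau_{k-1}\}=\min\{s_k,5w\}$. By \eqref{eq:select}, that of $\cA_k$ is at most $\frac52\min\{s_k,w\}$. The relevant values of $s_k$ are bounded by $10w,\,5w,\,\frac52w,\dots$, so the total is at most
\[
20w+15w+\tfrac52\big(4w+\tfrac54w\big)\le50w .
\]
Integrating over $t$ proves the claim.
\end{proof}

It remains to prove domination. Fix a level $\theta$ for the rest of the section, and write $q=q_\theta$ and $p(S)=1-q(S)$. Since $q([n])>0$, there is a smallest $k$ for which $\theta$ is not $k$-easy. Then $q(B_j)\le q(H_j)\le s_{j+1}$ for all $j<k$. In particular,
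\begin{equation}\label{eq:qB}
q(B_k)\le s_k,
\end{equation}
which also holds if $k=0$.

Condition on all the sampled sets. Let $\fail$ be the conditional probability that the final reward is below $\theta$. Let $f_j$ be the conditional probability that phase $j$ is entered and $V(B_j)<\theta$, and put
\[
\lambda_j=\min\{1,f_j/s_{j+1}\},\qquad x_j=p(B_{j+1}\setminus B_j).
\]
The schedule continues on the worst outcomes. So the probability that $V(B_j)<\theta$ and phase $j+1$ is entered equals $\min\{f_j,s_{j+1}\}=\lambda_js_{j+1}$. This event is independent of the values outside $B_j$, which gives
\begin{equation}\label{eq:rec}
f_{j+1}=\lambda_js_{j+1}(1-x_j),\qquad\text{and hence}\qquad\lambda_{j+1}\ge\lambda_j(1-x_j).
\end{equation}
Since $q(B_j)\le s_{j+1}$ for $j<k$, induction shows that $f_j=q(B_j)$ for $j\le k$, and that the schedule never halts with a reward below $\theta$ before phase $k$. As $f_j\to0$, we obtain
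\begin{equation}\label{eq:fail}
\fail=\sum_{j\ge k}(f_j-\lambda_js_{j+1})=q(B_k)-\sum_{j\ge k}s_{j+1}\lambda_jx_j .
\end{equation}

Our goal is $\E[\fail]\le\P(V(\pi)<\theta)$. If $\P(V(\pi)<\theta)\ge s_k$, this follows from \eqref{eq:qB} and \eqref{eq:fail}. So we may assume that $\theta\in\Theta_k$. We first bound the sum in \eqref{eq:fail} from below, using the following known fact \citep{BSZ19}.

\begin{claim}\label{cl:half}
For every deterministic strategy $\rho$ and every set $B$,
\[
\P\big(V(S(\rho)\setminus B)\ge\theta\big)\le2\,\E[p(S(\rho)\setminus B)].
\]
\end{claim}
\begin{proof}
Let $V'$ be an independent copy of $V$. Run $\rho$ on $V$, reveal $V_i'$ together with $V_i$, and interrupt the run at the first opened box $i\notin B$ with $\max\{V_i,V_i'\}\ge\theta$. The left-hand side is at most the probability of an interruption. Given an interruption at box $i$, symmetry gives $V_i'\ge\theta$ with probability at least $1/2$. Finally, $\P(V'(S(\rho)\setminus B)\ge\theta)=\E[p(S(\rho)\setminus B)]$.
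\end{proof}

Our potential is the probability that $\pi$ reaches level $\theta$ only after exceeding the budget $K_j$, while a fixed set $B$ does not reach it:
\[
\Phi_j(B)=\P\big(V(B)<\theta\ \text{ and }\ V(\pi_j)<\theta\le V(\pi)\big).
\]
This event is contained in $L_j$. So $\Phi_j\le\tau_j$, and $\Phi_j=0$ for large $j$. Let $\E_j$ denote expectation given the samples of phases $0,\dots,j$. These samples determine $B_j$ and $\lambda_j$, and are independent of $G_{j+1}$.

\begin{claim}\label{cl:late}
$\displaystyle \E_k\Big[\sum_{j\ge k}s_{j+1}\lambda_jx_j\Big]\ge\lambda_k\Phi_k(B_k)+2\tau_k\lambda_k\,\E_k[x_k]$.
\end{claim}
\begin{proof}
We show that for all fixed sets $B\subseteq B'$,
\begin{align}
\Phi_j(B)-\Phi_{j+1}(B)&\le2\tau_j\,\E[p(G_{j+1}\setminus B)],\label{eq:phi1}\\
\Phi_{j+1}(B)-\Phi_{j+1}(B')&\le\tau_{j+1}\,p(B'\setminus B).\label{eq:phi2}
\end{align}
The left-hand side of \eqref{eq:phi1} is the probability that $V(B)<\theta$ and $V(\pi_j)<\theta\le V(\pi_{j+1})$. On this event $\pi_j$ ends in a cut leaf, and the continuation of $\pi_{j+1}$ from that leaf finds a value at least $\theta$ outside $B$. Applying Claim~\ref{cl:half} to each continuation bounds the probability by $2\,\E[p(S(\pi_{j+1})\setminus B)\,\mathbb I_{L_j}]$. Now use \eqref{eq:G}.

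On the event measured by the left-hand side of \eqref{eq:phi2}, $\pi_{j+1}$ ends in a cut leaf $u$ with $y_u<\theta$, and some box of $B'\setminus(B\cup S_u)$ has value at least $\theta$. Given $u$, the latter has probability at most $p(B'\setminus B)$. This proves \eqref{eq:phi2}.

Put $\phi_j=\Phi_j(B_j)$. Since $G_{j+1}\subseteq B_{j+1}$, the two inequalities give
\[
\phi_j\le\E_j\big[\phi_{j+1}+(2\tau_j+\tau_{j+1})x_j\big].
\]
By \eqref{eq:rec} and $\phi_{j+1}\le\tau_{j+1}$, we also have $\lambda_j\phi_{j+1}\le\lambda_{j+1}\phi_{j+1}+\tau_{j+1}\lambda_jx_j$. As $2\tau_j+2\tau_{j+1}=3\tau_j$, it follows that
\[
\lambda_j\phi_j-\E_j[\lambda_{j+1}\phi_{j+1}]\le3\tau_j\,\E_j[\lambda_jx_j].
\]
Telescoping yields $\lambda_k\phi_k\le\E_k\big[\sum_{j\ge k}3\tau_j\lambda_jx_j\big]$. The claim follows because $s_{j+1}=3\tau_j+2\tau_j$.
\end{proof}

We now compare the schedule with $\pi$. Fix the samples of phases $0,\dots,k$, and write $B=B_k$ and $\lambda=\lambda_k=\min\{1,q(B)/s_{k+1}\}$. By \eqref{eq:fail} and Claim~\ref{cl:late},
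\begin{equation}\label{eq:upper}
\E_k[\fail]\le q(B)-\lambda\Phi_k(B)-2\tau_k\lambda\,\E_k[x_k].
\end{equation}
Let $\nu=\nu_\theta$ be the ghost distribution on the leaves of $\pi_k$, and let $\kappa\ge4/5$ be the probability that it gives to the uncut leaves. By Lemma~\ref{lem:ghost}(a),
\begin{align*}
\P(V(\pi)<\theta,\ L_k)
&\ge\P\big(V(B)<\theta,\ V(\pi_k)<\theta,\ L_k\big)-\Phi_k(B)\\
&=\sum_{u\text{ cut}}\nu(u)\,q(S_u\cup B)-\Phi_k(B)\\
&=(1-\kappa)\,q(B)-q(B)\sum_{u\text{ cut}}\nu(u)\,p(S_u\setminus B)-\Phi_k(B).
\end{align*}
By \eqref{eq:ratio}, the inclusion $S(\pi_k)\subseteq S(\pi_{k+1})$, and \eqref{eq:G},
\[
\sum_{u\text{ cut}}\nu(u)\,p(S_u\setminus B)\le\frac{\tau_k}{s_{k+1}}\,\E_k[p(G_{k+1}\setminus B)]\le\frac{\tau_k}{s_{k+1}}\,\E_k[x_k].
\]
Moreover, $q(B)/s_{k+1}\le2\lambda$ by \eqref{eq:qB}. Hence
\[
\P(V(\pi)<\theta,\ L_k)\ge(1-\kappa)\,q(B)-2\tau_k\lambda\,\E_k[x_k]-\Phi_k(B).
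\]
Subtracting this from \eqref{eq:upper} gives
\begin{equation}\label{eq:diff}
\E_k[\fail]-\P(V(\pi)<\theta,\ L_k)\le\kappa\,q(B)+(1-\lambda)\Phi_k(B).
\end{equation}

Let $A\subseteq B$ be the set of the leaf selected for $\theta$ in phase $k$. The right-hand side of \eqref{eq:diff} is at most $\kappa\,q(A)$. If $\lambda=1$, this holds because $A\subseteq B$. If $\lambda<1$, then $q(B)=\lambda s_{k+1}$ and $\Phi_k(B)\le\tau_k\le\kappa s_{k+1}$. So the right-hand side is at most $\kappa s_{k+1}$, and $s_{k+1}<q(A)$ by \eqref{eq:ratio}.

Finally, the selected leaf has the law $\nu$ conditioned on being uncut, so
\[
\E[\kappa\,q(A)]=\sum_{u\text{ uncut}}\nu(u)\,q(S_u)=\P(V(\pi)<\theta,\ \text{not }L_k).
\]
Taking expectations in \eqref{eq:diff} gives $\E[\fail]\le\P(V(\pi)<\theta)$. So the schedule dominates $\pi$. Together with Claim~\ref{cl:cost}, this proves Lemma~\ref{lem:main}.\qed

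\section{The Limits of Fixed Orders}\label{sec:lower}

In this section we characterize the cost functions for which a fixed order loses nothing, and we prove lower bounds on the factors in Theorems~\ref{thm:budget} and~\ref{thm:main}. Both rest on one reduction.

\subsection{Horizon Games}

Fix a cost function $c$. A \emph{horizon game} consists of a distinguished box $r$, a random horizon $X\in[m]$, and, for each box $i\ne r$, a date $d_i\in[m]$ and a gain $g_i\ge0$. Let $g(S,t)$ be the total gain of the boxes in $S\setminus\{r\}$ whose date is at most $t$. A \emph{plan} is a sequence $(S_1,\dots,S_m)$ of sets containing $r$. It is \emph{nested} if $S_1\subseteq\dots\subseteq S_m$. Its \emph{$\alpha$-value} is $\E[g(S_X,X)-\alpha\,c(S_X)]$.

\begin{lemma}\label{lem:game}
Suppose that the $\alpha$-value of a plan $(A_1,\dots,A_m)$ exceeds the $1$-value of every nested plan. Then there are distributions, each supported on at most $\max\{m,2\}$ points, and a strategy $\pi$ with $S(\pi)=A_X$, such that $\FIX<R(\pi)-\alpha C(\pi)$.
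\end{lemma}
\begin{proof}
Let $M$ be large, and put $v_t=M^{m+1-t}$ for $0\le t\le m$. Let $V_r=v_X$. For $i\ne r$, let $V_i=v_{d_i-1}$ with probability $g_i/v_{d_i-1}$, and $V_i=0$ otherwise. Then $\E[(V_i-V_r)^+\mid X=t]$ equals $0$ if $t<d_i$, and lies between $g_i(1-1/M)$ and $g_i$ if $t\ge d_i$. Let $N$ be the event that all boxes other than $r$ contain $0$. It is independent of $X$, and $\P(N)=1-o(1)$ as $M\to\infty$.

Let $\pi$ open $r$, which reveals $X$, and then the rest of $A_X$. Counting $(V_i-V_r)^+$ only when $i$ is the sole nonzero box besides $r$, we get
\[
R(\pi)\ge\E[V_r]+\E[g(A_X,X)]-o(1).
\]

Let $\sigma$ be a threshold strategy that attains $\FIX$. Suppose that on $N$ it halts before opening $r$. Then it opens $r$ with probability $o(1)$, independently of $V_r$, so $R(\sigma)\le o(1)\cdot\E[V_r]+\sum_ig_i$. Since $\E[V_r]\ge M$, opening $r$ alone would be better for large $M$. Thus on $N$ the strategy $\sigma$ opens a set $S_X$ that contains $r$ and depends only on $X$. The plan $(S_t)$ is nested, because $\sigma$ uses thresholds and $v_t$ decreases with $t$.

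For $i\ne r$, the value $V_i$ is independent of the pair $(X,\ind{i\in S(\sigma)})$. Therefore
\[
R(\sigma)\le\E[V_r]+\sum_{i\ne r}\E\big[\ind{i\in S(\sigma)}(V_i-V_r)^+\big]\le\E[V_r]+\E[g(S(\sigma),X)].
\]
Since $S(\sigma)=S_X$ on $N$, and $g$ and $c$ do not depend on $M$,
\[
\FIX\le\E[V_r]+\E[g(S_X,X)-c(S_X)]+o(1).
\]
There are finitely many nested plans, so the lemma follows for large $M$.
\end{proof}

\subsection{The Exact Characterization}

\begin{theorem}\label{thm:char}
For a monotone cost function $c$ with $c(\emptyset)=0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $c$ is intersecting submodular.
\item[(ii)] $\FIX=\OPT_1$ for all distributions.
\item[(iii)] $\FIX=\OPT_1$ for all distributions supported on at most two points.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $S+i$ for $S\cup\{i\}$, and define $c_i(S)=c(S+i)-c(\{i\})$ for $S\subseteq[n]$. Each $c_i$ is monotone and vanishes on $\emptyset$. Condition (i) says exactly that every $c_i$ is submodular.

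\emph{(i) implies (ii).} Let $\pi$ be a deterministic strategy that opens box $i$ first. Its utility under $c$ is its utility under $c_i$ minus $c(\{i\})$. By Theorem~\ref{thm:beff}, some fixed-order strategy $\sigma$ is optimal under $c_i$. Open $i$ first and then simulate $\sigma$, using the stored value of $i$ if $\sigma$ asks for it. This is a fixed-order strategy. Its reward is at least $V(\sigma)$ and its cost is $c_i(S(\sigma))+c(\{i\})$, so it is at least as good as $\pi$.

Clearly (ii) implies (iii).

\emph{(iii) implies (i).} Suppose that $c_r$ is not submodular. By the local form of submodularity, there are a set $T\ni r$ and distinct boxes $a,b\notin T$ with
\[
2\varepsilon:=c(T+a+b)+c(T)-c(T+a)-c(T+b)>0 .
\]
Consider the horizon game with $X$ uniform on $\{1,2\}$. Box $b$ has date $2$ and gain $c(T+b)-c(T)+2\varepsilon$. All other boxes have date $1$. Box $a$ has gain $c(T+a)-c(T)+\varepsilon$, the boxes of $T\setminus\{r\}$ have a large gain $h$, and the remaining boxes have gain $0$.

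Intersecting a nested plan with $T+a+b$ keeps it nested and does not lower its $1$-value. So we need only consider subsets of $T+a+b$ that contain $r$. Relative to its value at $S=T$, the quantity $g(S,t)-c(S)$ is as follows:
\[
\begin{array}{c|cccc}
S & T & T+a & T+b & T+a+b\\\hline
t=1 & 0 & \varepsilon & \le0 & \le-\varepsilon\\
t=2 & 0 & \varepsilon & 2\varepsilon & \varepsilon
\end{array}
\]
For large $h$, it is negative on every set that misses a box of $T$. The unique maximizers, $T+a$ for $t=1$ and $T+b$ for $t=2$, are not nested. Lemma~\ref{lem:game} with $\alpha=1$ shows that (iii) fails.
\end{proof}

\subsection{Two Families of Hard Instances}

The first family shows that the constant in Theorem~\ref{thm:budget} is optimal.

\begin{theorem}\label{thm:xos}
For every $\alpha<2$ there are an instance with an XOS cost function and a strategy $\pi$ that always pays exactly $1$, such that $\FIX<R(\pi)-\alpha$.
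\end{theorem}
\begin{proof}
The boxes are $r$, $a_1,\dots,a_{m-1}$ and $b_1,\dots,b_m$, and
\[
c(S)=\max_{t\in[m]}\big|S\cap\{a_1,\dots,a_{t-1},b_t\}\big| .
\]
For a small $\eta>0$, let $\P(X\ge t)=(1-\eta)^{t-1}$ for $t\in[m]$. Boxes $a_t$ and $b_t$ have date $t$. The gain of $a_t$ is $1-\eta$, and that of $b_t$ is a large number $h$. Let $A_t=\{r,a_t,b_1,\dots,b_t\}$, with $a_t$ omitted when $t=m$. Then $c(A_t)=1$ for all $t$, and this plan has $\alpha$-value
\[
h\,\E[X]+(1-\eta)\,\P(X<m)-\alpha .
\]

Let $(S_t)$ be a nested plan of maximum $1$-value. For large $h$ it has $b_1,\dots,b_t\in S_t$ for every $t$. Put $n_t=|S_t\cap\{a_1,\dots,a_{t-1}\}|$ and $J=\{t<m:a_t\in S_t\}$. Then $c(S_t)\ge1+n_t$, so
\[
g(S_t,t)-c(S_t)\le ht-1+(1-\eta)\ind{t\in J}-\eta\,n_t .
\]
Nestedness gives $n_t\ge|\{j\in J:j<t\}|$. The $1$-value of the plan is therefore at most
\[
h\,\E[X]-1+\sum_{j\in J}\big((1-\eta)\,\P(X=j)-\eta\,\P(X>j)\big)=h\,\E[X]-1 .
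\]
So Lemma~\ref{lem:game} applies whenever $\alpha<1+(1-\eta)\,\P(X<m)$. This holds if we take $\eta$ small and then $m$ large.
\end{proof}

The second family shows that competing with the expected cost is strictly harder than competing with the worst-case cost. Its analysis is in Appendix~\ref{app:above2}.

\begin{theorem}\label{thm:above2}
For every $\alpha<2.01$ there is an instance with a subadditive cost function in which $\FIX<\OPT_\alpha$.
\end{theorem}

\section{Conclusion and Future Directions}

A fixed order is always optimal precisely for the intersecting submodular cost functions. For every subadditive cost function, Weitzman's rule on fixed bundles matches the adaptive optimum once the adaptive costs are multiplied by a constant. Against a worst-case budget the best constant is $2$. Against the expected cost we have only located it between $2.01$ and $50$, and we have not optimized either bound.

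Our results are existential, since the bundles are built from a given adaptive strategy. In view of the query lower bound of \citet{BEFF23}, it is natural to ask which explicit classes of costs allow good bundles to be found in polynomial time. It would also be interesting to know whether Theorem~\ref{thm:main} extends to a searcher who keeps several values.

\appendix

\section{Missing Proof from Section~\ref{sec:lower}}\label{app:above2}

\begin{proof}[Proof of Theorem~\ref{thm:above2}]
Let $\eta=1/100$. For $t\in[m]$ put $w_t=(1-\eta)^{1-t}$ and $\P(X\ge t)=1/w_t$. Then $w_t\,\P(X=t)$ equals $\eta$ for $t<m$ and equals $1$ for $t=m$. Hence $\bar w:=\E[w_X]=\eta(m-1)+1$.

Besides $r$, there are three boxes $a_t,b_t,e_t$ of each date $t\in[m]$. Their gains are $(1-2\eta)w_t$, a large number $h$, and $\eta w_t$, respectively. Let
\[
A_t=\{r,a_t\}\cup\{b_j:j\le t\}\cup\{e_j:j\le t,\ j\ne t-20\}.
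\]
Define $c(S)$ as the least value of $\sum_{j\in\Lambda}w_j$ over all $\Lambda\subseteq[m]$ with $S\subseteq\bigcup_{j\in\Lambda}A_j$. This function is monotone and subadditive, and $c(A_t)=w_t$. Let $\beta$ be the expected total gain of all boxes $b_j$ and $e_j$ with $j\le X$. The plan $(A_t)$ has $\alpha$-value at least
\begin{equation}\label{eq:adaptive}
\beta+(1-3\eta)\bar w-\alpha\bar w=\beta-\bar w-(\alpha-2+3\eta)\bar w .
\end{equation}

Let $(S_t)$ be a nested plan of maximum $1$-value. For large $h$ it has $b_1,\dots,b_t\in S_t$ for all $t$. Let $\Lambda_t$ be a cheapest cover of $S_t$, and let $I_t=\{j<t:a_j\in S_t\}$. Then $\Lambda_t$ contains $I_t$ and some index that is at least $t$, so
\[
\xi_t:=c(S_t)-w_t-\sum_{j\in I_t}w_j\ge0 .
\]
The $1$-value of the plan equals $\beta-\bar w-\Delta$, where $\Delta=\E[\xi_X]+\sum_j(Y_j+Z_j)$ and
\begin{align*}
Y_j&=2\eta w_j\,\P(j\in I_X)-(1-2\eta)\,w_j\,\P(X=j)\,\ind{a_j\in S_j},\\
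Z_j&=\eta w_j\,\P(X\ge j,\ e_j\notin S_X).
\end{align*}
All $Z_j$ are non-negative, and $Y_m\ge-1$. Let $j<m$. If $a_j\in S_j$, then $Y_j=2\eta(1-\eta)-(1-2\eta)\eta=\eta$. If $a_j$ first appears in $S_t$ with $t>j$, then $Y_j=2\eta(1-\eta)^{t-j}$. If it never appears, then $Y_j=0$.

We show that each $t$ with $20<t<m$ accounts for at least $4\eta^2$ of $\Delta$.

\textbf{Case 1:} $a_j\in S_t$ for some $j$ with $t-20\le j\le t$. Then $Y_j\ge\eta$. Each $j$ arises from at most $21$ values of $t$, and $\eta/21\ge4\eta^2$.

\textbf{Case 2:} Case 1 fails, and $\Lambda_t$ contains either an index at least $t+4$ or two indices at least $t-20$. No index at least $t-20$ lies in $I_t$, so
\[
\xi_t\ge\min\{w_{t+4}-w_t,\ w_{t-20}\}\ge4\eta w_t .
\]
Hence $\xi_t\,\P(X=t)\ge4\eta^2$.

\textbf{Case 3:} Cases 1 and 2 fail. Then $\Lambda_t$ has exactly one index $i\ge t-20$, and $t\le i\le t+3$. Let $j=i-20$. No set of the cover contains $e_j$, so $e_j$ is missing from $S_t$ and from all earlier sets of the plan. Therefore
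\[
Z_j\ge\eta w_j\,\P(j\le X\le t)\ge\eta\big(1-(1-\eta)^{18}\big)\ge16\eta^2 .
\]
Each $j$ arises from at most $4$ values of $t$.

It follows that $\Delta\ge4\eta^2(m-21)-1$. If $\alpha<2+\eta$, this exceeds $(\alpha-2+3\eta)\bar w$ for large $m$. Comparing with \eqref{eq:adaptive}, we may apply Lemma~\ref{lem:game}, which proves the theorem.
\end{proof}

\end{document}
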